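\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,top=3cm,bottom=2cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{assump}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\p}{\partial}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\capacity}{\mathrm{Cap}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Subwavelength guided modes along a line defect in bubbly crystals of arbitrary volume fraction}
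\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A row of resized bubbles in a two-dimensional bubbly crystal can guide sound at subwavelength frequencies. Ammari, Hiltunen and Yu proved this for dilute crystals, and for small perturbations of nearly close-packed ones. In this work, we treat circular bubbles of every radius and defects of every size, and classify the defect radii that produce a guided mode. For each quasi-momentum there is at most one such mode above the first band and at most one below it. The upper mode exists exactly outside one interval of defect radii, and the lower mode exactly inside another. A unique critical radius separates the dilute from the non-dilute behaviour. The whole defect band lies in the bandgap if and only if the defect radius is below a threshold, so enlarging the bubbles never achieves this. The key result is an exact scalar dispersion equation which is concave in the logarithm of the defect radius. For mirror-symmetric bubbles of any shape, we also prove that the defect bands are strictly monotone and that the subwavelength spectrum is purely absolutely continuous.
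\end{abstract}

\noindent\textbf{Mathematics Subject Classification (MSC2020).} 35P15, 35J05, 47A10.

\smallskip
\noindent\textbf{Keywords.} bubbly crystal, line defect, subwavelength waveguide, non-dilute regime, absolutely continuous spectrum.

\section{Introduction}
Changing one row of a bandgap crystal is the simplest way to build a waveguide. One then asks whether the row creates new spectrum, where this spectrum lies, and whether the corresponding waves travel along the row. For general periodic media these questions are studied in \cite{santosa,fliss}, and for weak defects of divergence-form operators in \cite{brown}.

In this work, the crystal is a square array of gas bubbles in a liquid. When the density contrast $\delta$ is small, it has a first band of frequencies of order $\sqrt\delta$, followed by a gap \cite{bandgap}. Ammari, Hiltunen and Yu \cite{AHY} replaced one row of disks of radius $R$ by disks of radius $R_d<R$. Their main theorem \cite[Theorem 4.1]{AHY} gives, for $\delta$ and $R$ small enough, a unique defect frequency at each quasi-momentum, with a formula accurate to $O(R^2+\delta)$. In the same regime, they show that the defect band is not flat and that it can be moved entirely into the gap. Outside the dilute regime, their analysis covers only small enlargements of nearly touching disks \cite[Theorem A.1]{AHY}. As for point defects \cite{point}, weak defects must have opposite signs in these two regimes.

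Later work reduces the problem, as $\delta\to0$, to an infinite capacitance matrix and justifies truncations of this matrix \cite{tight,patch}. These results make defect bands computable in general geometries. To our knowledge, they do not decide for which radii a defect band exists. A critical radius ratio was recently found in \cite{chain} for a finite chain of nearly touching spheres, where the limiting matrix is tridiagonal.

In this paper, we settle the existence question for all $R,R_d\in(0,1/2)$, at every sufficiently small $\delta>0$ (Theorem \ref{thm:main}). At each quasi-momentum, a mode above the first band exists exactly when $R_d$ lies outside a closed interval having $R$ as an endpoint. A mode below the band exists exactly when $R_d$ lies inside a second interval with endpoint $R$. Each interval switches from one side of $R$ to the other at the unique radius that minimizes the corresponding band edge. In particular, the existence and uniqueness statement of \cite{AHY} holds for all $R<1/(2\sqrt e)\approx0.303$, while for $R\ge\sqrt3/4\approx 0.433$ every enlargement creates a mode above the band (Corollary \ref{cor:radii}). We also show that, for every $R$, the defect band lies entirely in the gap if and only if $R_d$ is below a threshold $R_c<R$ (Theorem \ref{thm:gap}).

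A waveguide should also be free of bound modes. Their absence in the gap was proved in \cite{hoang} for Helmholtz-type operators, and absolute continuity was proved in \cite{filonov} for divergence-form operators with regular coefficients. Here the leading coefficient jumps. For mirror-symmetric bubbles of any shape, we prove that the group velocity of a defect band does not vanish between the centre and the edge of the Brillouin zone. We also prove that the whole subwavelength spectrum, including the part that overlaps the first band, is purely absolutely continuous (Theorem \ref{thm:ac}).

Our arguments are variational, and several ingredients are borrowed. Dirichlet--Neumann bracketing is standard for high-contrast media \cite{hempel,cassier}. An energy with prescribed bubble averages is used in \cite{anderson}, and Dirichlet-to-Neumann reductions for guided modes in \cite{fliss}. The use of a mirror symmetry to obtain absolute continuity is due to Friedlander \cite{friedlander}, and we combine it with spectral averaging as in \cite{combes}. The main new point is that the dispersion equation is concave in $\ln R_d$. This is an analogue, at non-zero frequency, of the concavity of effective resistance \cite{shannon}.

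The paper is organized as follows. Section \ref{sec:prelim} describes the model and the edges of the first band. In Section \ref{sec:rep} we count the defect modes and derive the scalar equation. In Section \ref{sec:modes} we prove the classification, exclude bound modes and locate the defect band in the gap. Section \ref{sec:concl} lists what remains open. Appendix \ref{app:radial} treats a radial problem, and Appendix \ref{app:cap} proves an inequality between two capacities.

\section{Preliminaries}\label{sec:prelim}
\subsection{The crystal and the line defect}
Let $Y^2=(-1/2,1/2)^2$ and $Y_s=(-1/2,1/2)\times\R$. By a \emph{bubble} we mean a Lipschitz Jordan domain whose closure lies in $Y^2$. Given two bubbles $D$ and $D_d$, the gas occupies the sets $D_d+(m,0)$ and $D+(m,n)$, where $m\in\Z$ and $n\in\Z\setminus\{0\}$. The unperturbed crystal corresponds to $D_d=D$.

\begin{assump}\label{ass:sym}
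Both bubbles are invariant under $x_1\mapsto-x_1$, and $D$ is also invariant under $x_2\mapsto -x_2$.
\end{assump}

As in \cite{AHY}, both wave speeds equal $1$, and $\delta\in(0,1)$ is the ratio of the densities. Put $a=1/\delta$ in the gas and $a=1$ in the liquid. The squared frequencies $\lambda=\omega^2$ form the spectrum of
$$L=-a^{-1}\nabla\cdot a\nabla\qquad\text{in } L^2(\R^2,a\dx x).$$
The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to the weight $a$. We write
$$q^U_\lambda(u,\varphi)=\int_Ua\,(\nabla u\cdot\nabla\bar\varphi-\lambda u\bar\varphi)\dx x,\qquad q^U_\lambda(u)=q^U_\lambda(u,u),$$
and omit $U$ when $U=Y_s$.

The Floquet transform in $x_1$ decomposes $L$ into operators $L^\alpha$ on $Y_s$, $\alpha\in[-\pi,\pi]$. The form domain $H^1_\alpha$ of $L^\alpha$ consists of the $u\in H^1(Y_s)$ with $u(1/2,\cdot)=e^{i\alpha}u(-1/2,\cdot)$. Complex conjugation maps $L^\alpha$ to $L^{-\alpha}$, so we take $\alpha\in[0,\pi]$.

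\subsection{The first band and its edges}
Consider the cell $Y^2$ containing one bubble $B\in\{D,D_d\}$. The Poincar\'e inequalities in $B$ and in $Y^2$ give $\mu>0$, independent of $\delta$, such that
\begin{equation}\label{eq:poincare}
q_\lambda^{Y^2}(u)\ge(\mu-\lambda)\|u\|^2\quad\text{if $u\in H^1(Y^2)$ has mean zero on $B$.}
\end{equation}
Impose $\alpha$-quasi-periodicity in $x_1$. Let $b_+(\alpha,B)$ be the lowest eigenvalue of the cell with Dirichlet conditions on $x_2=\pm1/2$, and $b_-(\alpha,B)$ the lowest one with Neumann conditions there. Then $b_-(0,B)=0$, and there is $M$, independent of $\delta$ and $\alpha$, such that
\begin{equation}\label{eq:M}
b_+(\alpha,B)<M\delta,\qquad b_-(\alpha,B)<M\delta\alpha^2/\pi^2\quad(\alpha\ne0).
\end{equation}
For the first bound, test with a cut-off function equal to $1$ on $B$. For the second, test with $e^{i\alpha h(x_1)}$, where $h$ is smooth and real, $h(x_1)=0$ on $B$, and $h(\pm1/2)=\pm1/2$. The constants $\mu$ and $M$ are uniform over centred disks with radii in a compact subset of $(0,1/2)$. From now on we assume $M\delta\le\frac12\min(\mu,1)$, and we write $b_\pm=b_\pm(\alpha,D)$.

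\begin{lem}\label{lem:edges}
In each cell problem, $b_\pm(\alpha,B)$ is simple and is the only eigenvalue below $\mu$. Its eigenfunction $\phi_\pm$ has non-zero mean on $B$. For $B=D$, the formula $\psi_\pm(x+(0,m))=(\mp1)^m\phi_\pm(x)$ defines a Bloch wave of the unperturbed crystal. The spectrum of the unperturbed strip in $[0,\mu)$ is $[b_-,b_+]$.
\end{lem}
\begin{proof}
The first two statements follow from \eqref{eq:poincare}, \eqref{eq:M} and the min-max principle. For $B=D$, the part of $\phi_\pm$ that is odd in $x_2$ solves the same problem and has mean zero on $D$, so it vanishes. Hence the Cauchy data of $\psi_\pm$ match across the horizontal sides. By min-max, for each transverse quasi-momentum $\beta$ the first Bloch eigenvalue lies in $[b_-,b_+]$ and the second is at least $\mu$. The first is continuous in $\beta$, and it equals $b_-$ at $\beta=0$ and $b_+$ at $\beta=\pi$.
\end{proof}

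\section{Variational representation of the defect problem}\label{sec:rep}
\subsection{Reduction to the bubble averages}
Let $D_m$, $m\in\Z$, be the bubbles in $Y_s$, with $D_0=D_d$. Let $\ell_m(u)$ be the mean of $u$ over $D_m$. The map $\ell=(\ell_m):H^1_\alpha\to\ell^2(\Z)$ is bounded and onto. For $\lambda<\mu$, the form $q_\lambda$ is coercive on $\ker\ell$ by \eqref{eq:poincare}. Therefore
$$K_\lambda(v)=\min\{q_\lambda(u):u\in H^1_\alpha,\ \ell(u)=v\}$$
is a bounded Hermitian form on $\ell^2(\Z)$, continuous in $\lambda$. The minimizers form a $q_\lambda$-orthogonal complement of $\ker\ell$. Hence $\lambda\in\sigma(L^\alpha)$ if and only if $K_\lambda$ is not invertible, and the two kernels have the same dimension.

Put $\V(v)=\sum_m|D_m||v_m|^2$. Since $\|u\|^2\ge\delta^{-1}\V(\ell(u))$, we have
\begin{equation}\label{eq:mono}
K_{\lambda'}\le K_\lambda-(\lambda'-\lambda)\delta^{-1}\V\qquad(\lambda<\lambda'<\mu).
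\end{equation}
Testing with the Dirichlet eigenfunction in each cell gives
\begin{equation}\label{eq:dir}
K_\lambda(v)\le\sum_m\big(b_+(\alpha,D_m)-\lambda\big)\gamma_m|v_m|^2,
\end{equation}
where $\gamma_m\ge\delta^{-1}|D_m|$ is the squared norm of the eigenfunction with mean $1$ on $D_m$.

\begin{prop}\label{prop:count}
The spectrum of $L^\alpha$ in $[0,\mu)$ consists of the band $[b_-,b_+]$, at most one eigenvalue $\lambda_+(\alpha)\in(b_+,M\delta)$, and at most one eigenvalue $\lambda_-(\alpha)<b_-$. These eigenvalues are simple.
\end{prop}
\begin{proof}
Bloch waves, cut off far from the defect, show that $[b_-,b_+]$ is in the spectrum. By \eqref{eq:M} and \eqref{eq:dir}, $K_\lambda$ is negative definite for $M\delta\le\lambda<\mu$.

Consider $K_\lambda$ on the hyperplane $v_0=0$. For $\lambda>b_+$ it is negative definite by \eqref{eq:dir}. For $\lambda<b_-$ it is positive definite, because $q_\lambda(u)\ge(b_--\lambda)\|u\|^2$ holds cell by cell, by \eqref{eq:poincare} in the defect cell and by the definition of $b_-$ elsewhere. Let $F(\lambda)$ be the maximum of $K_\lambda$ on $\{v_0=1\}$ in the first case, and the minimum in the second. This is the Schur complement, so $K_\lambda$ fails to be invertible exactly when $F(\lambda)=0$, and its kernel is then one-dimensional. By \eqref{eq:mono}, $F$ is strictly decreasing on each side of the band.
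\end{proof}

We call the eigenfunctions of $\lambda_+$ and $\lambda_-$ the \emph{upper} and \emph{lower} modes. To locate them, define the capacitance form and its extreme Rayleigh quotients by
$$\C(v)=\min\Big\{\int_{Y_s}|\nabla V|^2: V\in H^1_\alpha,\ V=v_m\text{ on }D_m\Big\},\qquad \hat\lambda_+(\alpha)=\sup_{v\neq0}\frac{\C(v)}{\V(v)},\qquad\hat\lambda_-(\alpha)=\inf_{v\ne0}\frac{\C(v)}{\V(v)}.$$
Let $\capacity_\alpha$ be the least Dirichlet energy of an $\alpha$-quasi-periodic function on $Y^2$ that equals $1$ on $D$ and $0$ on $x_2=\pm1/2$. Approximations of the following kind are known \cite{bandgap,tight,patch}. We include a proof because we need uniformity in $\alpha$.

\begin{prop}\label{prop:asymp}
Uniformly in $\alpha$, the largest and smallest points of $\sigma(L^\alpha)\cap[0,\mu)$ are $\delta\hat\lambda_\pm(\alpha)+O(\delta^2)$. Likewise, $b_+=\delta\,\capacity_\alpha/|D|+O(\delta^2)$.
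\end{prop}
\begin{proof}
Let $0\le\lambda\le M\delta$. Let $V$ be the minimizer for $\C(v)$, so that $\|V\|_{H^1}\le C|v|$, and let $w\in\ker\ell$. By \eqref{eq:poincare}, $q_\lambda(w)\ge c(\|\nabla w\|^2+\|w\|^2)$. Extend the restriction of $w$ to each bubble to a function compactly supported in its cell. This gives $\tilde w\in H^1_\alpha$ with unweighted norm $\|\tilde w\|_{H^1}\le C\sqrt{\delta\, q_\lambda(w)}$. Since $V$ is a minimizer and $w$ has zero means,
$$|q_\lambda(V,w)|=\Big|\int_{Y_s}\nabla V\cdot\nabla\overline{\tilde w}-\lambda\int_{\rm liquid}V\bar w\Big|\le C|v|\sqrt{\delta\,q_\lambda(w)}.$$
Minimizing $q_\lambda(V+w)$ over $w$ yields
\begin{equation}\label{eq:Kasymp}
K_\lambda(v)=\C(v)-\lambda\delta^{-1}\V(v)+O(\delta)|v|^2.
\end{equation}
The top and the bottom of $\sigma(K_\lambda)$ are continuous and strictly decreasing in $\lambda$. They are non-negative at $\lambda=0$ and negative at $\lambda=M\delta$. Their zeros are the extreme points of $\sigma(L^\alpha)\cap[0,\mu)$, and \eqref{eq:Kasymp} locates them. The same proof in one cell gives the formula for $b_+$.
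\end{proof}

\begin{rmk}\label{rmk:sharp}
Uniqueness fails without the symmetry of $D$ in $x_2$. Let $D_d=\{|x_1|<0.4,\ |x_2|<\frac12-\eta\}$. Let $D$ be the union of $\{|x_1|<0.4,\ |x_2|<0.1\}$, the arm $\{|x_1|<0.1,\ 0\le x_2<\frac12-\eta\}$, and the two arms $\{0.3<|x_1|<0.4,\ \eta-\frac12<x_2\le0\}$. Distinct translates of $D$ are at least $0.2$ apart, so the unperturbed capacitance form is bounded uniformly in $\eta$. The narrow gaps next to $D_d$ give $\C(v)\ge|v|^2/(10\eta)$ for $v$ supported in $\{-1,1\}$. Take $\eta$ small and then $\delta$ small. By \eqref{eq:Kasymp}, which uses no symmetry, $K_\lambda$ is positive on a two-dimensional space for some $\lambda$ above the band. By \eqref{eq:mono} and min-max, there are then at least two upper modes, counted with multiplicity.
\end{rmk}

\subsection{A scalar equation for circular bubbles}\label{sec:scalar}
Fix $\RR=[r_0,r_1]\subset(0,1/2)$. Let $D$ and $D_d$ be centred disks with radii $R\in(r_0,r_1)$ and $R_d=e^t\in\RR$. We write $b_\pm(\alpha,r)$ for the band edges of the disk of radius $r$. Fix $r_2\in(r_1,1/2)$ and put
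$$T=\ln r_2,\qquad \B=\{|x|<r_2\},\qquad\Omega=Y_s\setminus\overline\B,\qquad\Omega_0=Y^2\setminus\overline\B.$$
Only the problem inside $\B$ depends on $t$. For its regular solution $f(r)e^{in\theta}$, define
$$Z_n(t,\lambda)=\frac{f(r_2)}{r_2f'(r_2)}.$$

\begin{lem}\label{lem:radial}
\begin{itemize}
\item[(i)] Let $n\ne0$, $0<\lambda\le1$ and $t<T$. Then $Z_n$ is positive, is smooth, decreasing and concave in $t$, and is non-decreasing in $\lambda$. Moreover, $1/Z_n\le C|n|$ locally uniformly in $t$.
\item[(ii)] Let $\delta$ be small, $0<\lambda\le M\delta$ and $e^t\in\RR$. Then $Z_0$ is finite and strictly increasing in $\lambda$. With $y=4\delta/(\lambda e^{2t})$,
\begin{equation}\label{eq:Z0}
Z_0=T-t-\tfrac12y+O(\delta y),\qquad\p_tZ_0=-1+y+O(\delta y),\qquad\p_t^2Z_0=-2y+O(\delta y).
\end{equation}
In particular, $Z_0$ is strictly concave in $t$.
\end{itemize}
\end{lem}

The proof is in Appendix \ref{app:radial}. For a quasi-periodic $u\in H^1(\Omega)$, let $\hat u_n$ be the Fourier coefficients of its trace on $\p\B$, and set
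$$p(u)=q^\Omega_\lambda(u)+2\pi\sum_{n\ne0}\frac{|\hat u_n|^2}{Z_n(t,\lambda)},\qquad\J_t(u)=2\Re\hat u_0-\frac1{2\pi}p(u).$$
Let $p^c$ and $\J^c_t$ be the same expressions with $\Omega_0$ in place of $\Omega$. In these cell versions we impose $u=0$ on $x_2=\pm1/2$ for the sign $+$, and no condition there for the sign $-$. Whenever the sign $-$ is used, we assume $\alpha\neq0$. The parameter $\lambda$ will range over
$$I_+=[b_+,M\delta],\qquad I_-=(0,b_-],\qquad I^c_+=(0,M\delta],\qquad I^c_-=(0,M\delta\alpha^2/\pi^2].$$

For $\delta$ small, depending only on $\RR$ and $r_2$, two coercivity statements hold.
\begin{itemize}
\item[(C1)] For $\lambda\in I_\pm^c$, the form $q_\lambda^{\Omega_0}$ is coercive on the corresponding cell space.
\item[(C2)] For $\lambda\le M\delta$, the form $q_\lambda^\Omega$ is coercive on $\{u:\ell_m(u)=0\text{ for all }m\ne0\}$.
\end{itemize}
For the sign $+$, (C1) is the Friedrichs inequality. For the sign $-$, let $u_*$ be the mean of $u$ on $\Omega_0$. The Poincar\'e and trace inequalities, applied to $u-u_*$, give $|e^{i\alpha}-1||u_*|\le C\|\nabla u\|$. Hence $\alpha^2\|u\|^2\le C\|\nabla u\|^2$ on $\Omega_0$, which proves (C1). Statement (C2) follows from \eqref{eq:poincare} and the Poincar\'e inequality on the union of $\Omega_0$ and an adjacent cell.

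For $\lambda$ in $I_\pm^c$, $I_-$ and $I_+$, respectively, define
\begin{equation}\label{eq:G}
G^c_\pm=\max_u\J^c_t(u),\qquad G_-=\sup_u\J_t(u),\qquad G_+=\inf_{v\in\ell^2(\Z\setminus\{0\})}\ \max_{\ell_m(u)=v_m,\ m\ne0}\J_t(u).
\end{equation}
Finally, put
$$\Phi_\pm(t,\lambda)=G_\pm(t,\lambda)+Z_0(t,\lambda),\qquad\Phi^c_\pm(t,\lambda)=G^c_\pm(t,\lambda)+Z_0(t,\lambda).$$

\begin{prop}\label{prop:Phi}
For $\delta$ small enough, the following holds.
\begin{itemize}
\item[(i)] The functions $G_\pm$ and $G_\pm^c$ are finite, non-negative, non-increasing and concave in $t<T$, and $G_+\ge G_+^c$, $G_-\le G_-^c$. The functions $\Phi_\pm$ and $\Phi_\pm^c$ are strictly concave in $t\in\ln\RR$, and are continuous and strictly increasing in $\lambda$.
\item[(ii)] $\Phi^c_\pm(t,\lambda)$ has the sign of $\lambda-b_\pm(\alpha,e^t)$.
\item[(iii)] A point $\lambda\in I_\pm\setminus\{b_\pm\}$ is an eigenvalue of $L^\alpha$ if and only if $\Phi_\pm(t,\lambda)=0$.
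\item[(iv)] For $\lambda\in I_+$, the eigenvalue $\lambda_+$ exists and exceeds $\lambda$ if and only if $\Phi_+(t,\lambda)<0$. The eigenvalue $\lambda_-$ exists if and only if $\Phi_-(t,b_-)>0$.
\end{itemize}
\end{prop}
\begin{proof}
\emph{Bounds.} By (C1), $0\le G_\pm^c<\infty$. For $\lambda\in I_-$, every cell other than the central one contributes a non-negative amount to $q_\lambda^\Omega$. Thus $q_\lambda^\Omega\ge0$ and $0\le G_-\le G_-^c$. For $\lambda\in I_+$, the inner maximum in \eqref{eq:G} is finite by (C2). Given $v$, take $u$ equal to the cell maximizer in $\Omega_0$, and to the multiple of $\phi_+$ with mean $v_m$ in the $m$th cell. These cells contribute a non-positive amount to $q_\lambda^\Omega$, so $G_+\ge G_+^c$.

\emph{Concavity.} For $n\ne0$,
$$\frac{|\hat u_n|^2}{Z_n(t,\lambda)}=\sup_{j\in\mathbb C}\big(2\Re(\bar j\hat u_n)-Z_n(t,\lambda)|j|^2\big).$$
By Lemma \ref{lem:radial}, this is jointly convex in $(u,t)$. The forms $q_\lambda^{\Omega_0}$ and $q_\lambda^\Omega$ are convex on each set over which we maximize in \eqref{eq:G}. This follows from (C1), from $q_\lambda^\Omega\ge0$ on $I_-$, and from (C2). The supremum over $u$ of a jointly concave function is concave in $t$, and the infimum over $v$ preserves concavity. Adding $Z_0$ makes the concavity strict. Monotonicity in $t$ and $\lambda$ follows from Lemma \ref{lem:radial}.

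\emph{Continuity.} Let $\lambda\ne b_\pm$. On $I_-$, the form $p$ is then coercive. On $I_+$, it is coercive on the subspace in (C2). Its minimum at fixed $v$ is at most $-c(\lambda-b_+)|v|^2$, as in \eqref{eq:dir}, by taking $u=0$ in $\Omega_0$. In both cases $p$ is invertible, and the extremum in \eqref{eq:G} is attained at the solution $w$ of
\begin{equation}\label{eq:w}
p(w,\varphi)=2\pi\overline{\hat\varphi_0}\quad\text{for all }\varphi.
\end{equation}
Thus $G_\pm=\hat w_0$, which is continuous in $\lambda$. The same argument applies to $G_\pm^c$ on all of $I^c_\pm$. An infimum of continuous non-decreasing functions is right-continuous, and a supremum of such functions is left-continuous. This gives continuity of $G_\pm$ at $b_\pm$ and completes the proof of (i).

\emph{Eigenvalues.} Let $j_n$ be the Fourier coefficients of $r\p_ru$ on $\p\B$. The equation inside $\B$ is equivalent to $\hat u_n=Z_nj_n$ for all $n$. The eigenvalue problem therefore reads
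$$p(u,\varphi)=-2\pi j_0\overline{\hat\varphi_0}\quad\text{for all }\varphi,\qquad\hat u_0=Z_0j_0.$$
The first equation gives $u=-j_0w$. So a non-zero solution exists exactly when $G_\pm+Z_0=0$, which is (iii). The same computation in the cell, with Lemma \ref{lem:edges} and monotonicity in $\lambda$, gives (ii). By (i) and (ii), $\Phi_+(t,M\delta)>0$, and $\Phi_-(t,\lambda)<0$ for small $\lambda$. Now (iv) follows from (iii) and the intermediate value theorem.
\end{proof}

\begin{rmk}
By \eqref{eq:Z0}, changing the radius from $R$ to $R_d$ changes $Z_0$, to leading order, by
$$\frac{2\delta}{\omega^2R^2}\left(\frac{\omega^2R^2}{2\delta}\ln\frac R{R_d}+1-\frac{R^2}{R_d^2}\right).$$
The bracket is the one in the dilute formula of \cite[Theorem 4.1]{AHY}. The dependence of $G_\pm$ on $R_d$ comes from the multipoles $n\ne0$ and has no counterpart in that formula.
\end{rmk}

\section{Guided modes for all radii}\label{sec:modes}
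\subsection{Existence of the defect modes}
We keep the setting of Section \ref{sec:scalar} and put $t_R=\ln R$. By Proposition \ref{prop:Phi}, existence is decided by the sign of the concave function $\Phi_\pm(\cdot,b_\pm)$. We first compare this function with its cell version at $t_R$.

\begin{lem}\label{lem:tangent}
The functions $\Phi_\pm(\cdot,b_\pm)$ and $\Phi^c_\pm(\cdot,b_\pm)$ vanish at $t_R$, are differentiable there, and have the same derivative $\sigma_\pm$.
\end{lem}
\begin{proof}
Fix $\lambda=b_\pm$. Let $\phi$ be the maximizer of $\J^c_{t_R}$, and put $\Psi(t)=\J^c_t(\phi)+Z_0(t,\lambda)$. The series in $\J^c_t(\phi)$ is a convergent sum of smooth convex functions of $t$, so $\Psi$ is differentiable. We have $\Psi\le\Phi^c_\pm$, and both vanish at $t_R$ by Proposition \ref{prop:Phi}(ii).

A concave function that lies above a differentiable function and touches it at an interior point is differentiable there, with the same derivative. It therefore suffices to prove that $\Phi_\pm\ge\Psi$ and $\Phi_\pm(t_R)\le0$. Since $\Phi_+\ge\Phi^c_+$ and $\Phi_-\le\Phi_-^c$, only $\Phi_-\ge\Psi$ and $\Phi_+(t_R)\le0$ remain.

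The function $\phi$ is the restriction of a multiple of $\phi_\pm$. Let $\psi$ be the Bloch wave of Lemma \ref{lem:edges} that extends it. Let $\chi$ be a real smooth compactly supported function with $\chi=1$ on $[-1,1]$. Put $\chi_N=\chi(x_2/N)$ and $\psi_N=\chi_N\psi$. In the unperturbed crystal we have $q_\lambda^{Y^2}(\psi)=0$ and $q_\lambda(\psi_N)=\int a|\nabla\chi_N|^2|\psi|^2=O(1/N)$. Hence
$$\J_t(\psi_N)=\J_t^c(\phi)+O(1/N)\qquad\text{for every }t.$$
For the sign $-$, letting $N\to\infty$ gives $\Phi_-\ge\Psi$.

For the sign $+$, take $t=t_R$. Then $\psi$ satisfies \eqref{eq:w} for compactly supported $\varphi$, so
$$\big|p(\psi_N,\varphi)-2\pi\overline{\hat\varphi_0}\big|=\Big|\int_\Omega a\,\p_2\chi_N\,(\psi\,\p_2\bar\varphi-\bar\varphi\,\p_2\psi)\Big|\le CN^{-1/2}\|\varphi\|_{H^1}.$$
By (C2), the maximum of $\J_{t_R}$ among functions with the same means as $\psi_N$ is at most $\J_{t_R}(\psi_N)+O(1/N)$. Letting $N\to\infty$ gives $\Phi_+(t_R)\le\Psi(t_R)=0$.
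\end{proof}

We can now state our main result.

\begin{thm}\label{thm:main}
For every $\RR=[r_0,r_1]\subset(0,1/2)$ there is $\delta_0>0$ such that the following holds for all $\delta<\delta_0$, $R\in(r_0,r_1)$, $R_d\in\RR$ and $\alpha\in[0,\pi]$.
\begin{itemize}
\item[(i)] On $\RR$, the band edge $r\mapsto b_+(\alpha,r)$ has a unique minimum point $R_+(\alpha)$. It decreases strictly before this point and increases strictly after it. For $\alpha\neq0$ the same is true of $b_-(\alpha,r)$, with minimum point $R_-(\alpha)$.
\item[(ii)] The upper mode exists if and only if $R_d$ lies outside a closed interval that has $R$ as an endpoint and contains $R_+(\alpha)$. This interval reduces to $\{R\}$ exactly when $R=R_+(\alpha)$.
\item[(iii)] If $\alpha=0$ or $R=R_-(\alpha)$, there is no lower mode. Otherwise, the lower mode exists if and only if $R_d$ lies in a non-empty, relatively open subinterval of $\RR$. This interval has $R$ as an endpoint and lies on the same side of $R$ as $R_-(\alpha)$.
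\item[(iv)] There is no other spectrum in $[0,\mu)\setminus[b_-,b_+]$. When it exists, $\lambda_\pm(\alpha)$ is simple and is the unique root of $\Phi_\pm(\ln R_d,\lambda)=0$. It satisfies $\lambda_\pm=\delta\hat\lambda_\pm+O(\delta^2)$ uniformly. In particular, the upper frequency is $(\delta\hat\lambda_+)^{1/2}+O(\delta^{3/2})$.
\end{itemize}
The second endpoints of the intervals in (ii) and (iii) are the second zeros of $r\mapsto\Phi_\pm(\ln r,b_\pm)$, or endpoints of $\RR$.
\end{thm}
\begin{proof}
Let $r<r'<r''$ in $\RR$, and let $\lambda=\max\{b_\pm(\alpha,r),b_\pm(\alpha,r'')\}$. By Proposition \ref{prop:Phi}(ii), $\Phi^c_\pm(\cdot,\lambda)$ is non-negative at $\ln r$ and $\ln r''$. By strict concavity it is positive at $\ln r'$, so $b_\pm(\alpha,r')<\lambda$. Since $b_\pm$ is continuous in the radius, this proves (i).

If $R\ne R_\pm$, then $\Phi_\pm^c(\ln R_\pm,b_\pm)>0=\Phi^c_\pm(t_R,b_\pm)$. By concavity, $\sigma_\pm$ then has the sign of $R_\pm-R$. If $R=R_\pm$, then $\Phi^c_\pm(\cdot,b_\pm)$ has an interior maximum at $t_R$, and $\sigma_\pm=0$. Thus in all cases
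\begin{equation}\label{eq:sign}
\operatorname{sign}\sigma_\pm=\operatorname{sign}\big(R_\pm(\alpha)-R\big).
\end{equation}

By Lemma \ref{lem:tangent}, $\Phi_\pm(\cdot,b_\pm)$ is a strictly concave function that vanishes at $t_R$ with slope $\sigma_\pm$. If $\sigma_\pm=0$, it is negative at every other point. Otherwise it is positive exactly on an interval adjacent to $t_R$, on the side given by \eqref{eq:sign}, and negative outside the closure of this interval. Proposition \ref{prop:Phi}(iv) now gives (ii) and (iii). The interval in (ii) contains $R_+$ because $\Phi_+\ge\Phi^c_+$. For $\alpha=0$ there is no lower mode because $b_-=0$.

Part (iv) collects Propositions \ref{prop:count}, \ref{prop:asymp} and \ref{prop:Phi}(iii). For the last formula we use that $\hat\lambda_+\ge\capacity_\alpha/|D|$ is bounded away from zero.
\end{proof}

By (ii), $R<R_+(\alpha)$ is exactly the condition under which every reduction of the radius, but not every enlargement, creates an upper mode. The next result gives explicit ranges on both sides of this critical radius.

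\begin{cor}\label{cor:radii}
Fix $R$ and $\RR$. For $\delta$ small enough and all $\alpha\in[0,\pi]$, the following holds.
\begin{itemize}
\item[(i)] If $R<1/(2\sqrt e)$, then for every $R_d\in[r_0,R)$ there is an upper mode and no lower mode.
\item[(ii)] If $R\ge\sqrt3/4$, then there is an upper mode for every $R_d\in(R,r_1]$, and none for $R_d$ slightly below $R$.
\end{itemize}
\end{cor}
\begin{proof}
By Theorem \ref{thm:main} and \eqref{eq:sign}, it suffices to show that $\sigma_\pm>0$ in (i) and $\sigma_+<0$ in (ii). All quantities below are evaluated at $(t_R,b_\pm)$.

(i) Choose $r_2>\sqrt eR$, so that $d=T-t_R>1/2$. Since $G_\pm^c$ is concave and non-negative for $t<T$, we have $\p_tG^c_\pm\ge-G^c_\pm/d=Z_0/d$. By \eqref{eq:Z0},
$$\sigma_\pm\ge\frac{Z_0}d+\p_tZ_0=y\Big(1-\frac1{2d}+O(\delta)\Big)>0.$$

(ii) Since $G_+^c$ is non-increasing, $\sigma_+\le-1+y+O(\delta y)$. By Proposition \ref{prop:asymp}, $y=4\pi/\capacity_\alpha+O(\delta)$. Integrating along the vertical segments from $D$ to the horizontal sides gives
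$$\capacity_\alpha\ge2\int_{-R}^R\frac{\dx x}{\frac12-\sqrt{R^2-x^2}}=\frac{4\arccos(-2R)}{\sqrt{1-4R^2}}-2\pi\ge\frac{14\pi}3.$$
Hence $\sigma_+\le-1/7+O(\delta)$.
\end{proof}

\subsection{Group velocity and absence of bound modes}
In this subsection, $D$ and $D_d$ are again arbitrary bubbles satisfying Assumption \ref{ass:sym}. The words even and odd refer to $x_1\mapsto-x_1$. We begin with a unique continuation statement.

\begin{lem}\label{lem:even}
Let $0<\alpha<\pi$, and let $S$ be a bounded Borel set. If the range of the spectral projection $1_S(L^\alpha)$ consists of even functions, then it is $\{0\}$.
\end{lem}
\begin{proof}
For $u$ in this range, let $W(\cdot,z)=\cosh(z\sqrt{L^\alpha})u$, $z\in\R$, extended quasi-periodically in $x_1$. Then $W$ solves $\nabla_{x,z}\cdot a\nabla_{x,z}W=0$, so it is harmonic in the liquid. It is also even in $Y_s$. Suppressing the variables $x_2$ and $z$, we obtain $W(\frac12+\xi)=e^{i\alpha}W(\frac12-\xi)$ for $0<\xi<1$. By analyticity this identity holds for small $\xi$ of either sign. Applying it twice gives $W=e^{2i\alpha}W$ near $x_1=1/2$, so $W$ vanishes there.

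The liquid is connected, so $W$ vanishes throughout it. Then $a\nabla W=\delta^{-1}\nabla W$ almost everywhere. Hence $W$ is harmonic in the whole space, and $W=0$.
\end{proof}

\begin{thm}\label{thm:ac}
Wherever $\lambda_\pm(\alpha)$ exists with $0<\alpha<\pi$, it is analytic and $\lambda_\pm'(\alpha)>0$. The band edges $b_\pm$ are strictly increasing on $[0,\pi]$. The spectrum of $L$ in $[0,\mu)$ is purely absolutely continuous.
\end{thm}
\begin{proof}
Put $\tau=\tan(\alpha/2)$ and $s=\tau^2$. Write $U\in H^1(Y_s)$ as $U=u+i\tau w$, with $u$ even and $w$ odd. Then $U\in H^1_\alpha$ if and only if $u=w$ on $x_1=1/2$. The space $X$ of such pairs $(u,w)$ does not depend on $\alpha$, and
\begin{equation}\label{eq:split}
q_\lambda(U)=q_\lambda(u)+s\,q_\lambda(w),\qquad q_\lambda(w)\ge(\mu-\lambda)\|w\|^2.
\end{equation}
The inequality follows from \eqref{eq:poincare}, since an odd function has mean zero on every bubble.

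A simple isolated eigenvalue $\lambda(s)<\mu$ is analytic in $s$, and so is a suitably normalized eigenvector \cite{kato}. Differentiating $q_{\lambda(s)}(u)+s\,q_{\lambda(s)}(w)=0$ and using the eigenvalue equation gives
$$\lambda'(s)\|U\|^2=q_\lambda(w)\ge(\mu-\lambda)\|w\|^2.$$
By Lemma \ref{lem:even}, $w\ne0$. This proves the first statement. The same argument in the cell proves the second.

Now fix $\mu'<\mu$ and an odd $f\in L^2(Y_s)$. Let $\zeta=\lambda+i\eta$ with $\lambda\le\mu'$ and $\eta>0$. For complex $s$ with $\Re s>0$ and $\Im s\le0$, consider on $X$ the problem
\begin{equation}\label{eq:complex}
q_\zeta(u,u')+s\,q_\zeta(w,w')=\langle f,w'\rangle\quad\text{for all }(u',w')\in X.
\end{equation}
For $(u',w')=(u,w)$, the imaginary part of the left-hand side is
$$-\eta\|u\|^2-\eta\Re s\,\|w\|^2-|\Im s|\,q_\lambda(w).$$
The real part controls the gradients up to $L^2$ norms. By the Lax--Milgram lemma, \eqref{eq:complex} has a unique solution, which is holomorphic in $s$. Put $k(s,\zeta)=\langle w,f\rangle$. The imaginary part and \eqref{eq:split} give
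$$|k(s,\zeta)|\le\frac{\|f\|^2}{(\mu-\mu')|\Im s|}.$$
For real $s$ we have $k(s,\zeta)=s^{-1}\langle(L^\alpha-\zeta)^{-1}f,f\rangle$.

Let $0<s_1<s_2$. In the integral
$$\int_{s_1}^{s_2}(s-s_1)(s_2-s)\,k(s,\zeta)\dx s,$$
move the path to the lower semicircle with diameter $[s_1,s_2]$. There $|s-s_1||s_2-s|=(s_2-s_1)|\Im s|$, so the integral is bounded uniformly in $\zeta$. It is the Borel transform of an average, with positive weight, of the spectral measures of $f$ for the operators $L^\alpha$. By Stone's formula, this average is absolutely continuous on $(-\infty,\mu')$.

Let $S\subset[0,\mu')$ be a Borel set of Lebesgue measure zero. We have shown that $1_S(L^\alpha)f=0$ for almost every $\alpha$. Let $f$ run through a countable dense set of odd functions. Then, for almost every $\alpha$, the range of $1_S(L^\alpha)$ consists of even functions. It is $\{0\}$ by Lemma \ref{lem:even}. Therefore $1_S(L)=0$.
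\end{proof}

\subsection{Defect bands inside the bandgap}
We return to disks. By Lemma \ref{lem:edges} and Theorem \ref{thm:ac}, the unperturbed crystal has spectrum $[0,\lambda^*]$ below $\mu$, where $\lambda^*=b_+(\pi,R)$. A lower mode never lies in the gap $(\lambda^*,\mu)$, so we consider only the upper one. Put
$$c_1=\capacity_0,\qquad c_2=\capacity_\pi,\qquad\theta=c_2/c_1.$$
In Appendix \ref{app:cap} we prove the following.

\begin{lem}\label{lem:cap}
For every $R\in(0,1/2)$, we have $\theta>1$ and $\theta(\theta-1)>16R^4$.
\end{lem}

\begin{lem}\label{lem:large}
If $R_d<1/2$ is close enough to $1/2$, then $\hat\lambda_+(0)<c_2/(\pi R^2)$.
\end{lem}
\begin{proof}
Let $\phi$ be the minimizer for $c_1$. It is even in $x_2$, so it has energy $c_1/2$ in each half of the cell. Given $v$, define a test function $V$ as follows. In the central cell, $V=v_0$. In each half of the $m$th cell, $m\neq0$, let $V=v_m\phi+g(1-\phi)$, with $\phi$ translated to that cell. Here the constant $g$ is the value of $V$ on the adjacent horizontal side. We take $g=v_0$ on $x_2=\pm1/2$. On every other horizontal side, $g$ is the average of the two neighbouring $v_m$.

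The energy of $V$ in $x_2>0$ is
$$\frac{c_1}4\Big(2|v_1-v_0|^2+\sum_{m\ge1}|v_{m+1}-v_m|^2\Big).$$
For $0<\kappa<1$, the Cauchy--Schwarz inequality gives
$$|v_{m+1}-v_m|^2\le(1+\kappa)|v_m|^2+(1+\kappa^{-1})|v_{m+1}|^2,\qquad 2|v_1-v_0|^2\le(1+\kappa^{-1})|v_1|^2+2\,\frac{1+\kappa}{1-\kappa}|v_0|^2.$$
Put $\vartheta=(1+\kappa)^2/(4\kappa)$, which ranges over $(1,\infty)$. Adding the contribution of $x_2<0$, we find
$$\C(v)\le c_1\vartheta\sum_{m\ne0}|v_m|^2+c_1\sqrt{\frac\vartheta{\vartheta-1}}\,|v_0|^2.$$
Hence
$$\hat\lambda_+(0)\le\frac{c_1}{\pi R^2}\max\Big\{\vartheta,\ \frac{R^2}{R_d^2}\sqrt{\frac{\vartheta}{\vartheta-1}}\Big\}.$$
By Lemma \ref{lem:cap}, the maximum is less than $\theta$ when $\vartheta$ is slightly below $\theta$ and $R_d$ is close to $1/2$.
\end{proof}

\begin{thm}\label{thm:gap}
Fix $R\in(0,1/2)$ and a compact interval $\RR\subset(0,1/2)$. For $\delta$ small enough there is $R_c\in(0,R)$ with the following property. For $R_d\in\RR$, the eigenvalue $\lambda_+(\alpha)$ exists and exceeds $\lambda^*$ for every $\alpha$ if and only if $R_d<R_c$. In that case, the spectrum of $L$ in the gap $(\lambda^*,\mu)$ is the non-degenerate interval $[\lambda_+(0),\lambda_+(\pi)]$.
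\end{thm}
\begin{proof}
We may enlarge $\RR=[r_0,r_1]$, so we take $r_0$ small and $r_1$ close to $1/2$, depending on $R$.

By Proposition \ref{prop:count}, $L^\alpha$ has no spectrum in $[M\delta,\mu)$, so the largest point of $\sigma(L^\alpha)\cap[0,\mu)$ is continuous in $\alpha$. Wherever it exceeds $\lambda^*$, it equals $\lambda_+(\alpha)$ and is strictly increasing by Theorem \ref{thm:ac}. Hence the whole band lies in the gap if and only if $\lambda_+(0)$ exists and exceeds $\lambda^*$, and the band is then $[\lambda_+(0),\lambda_+(\pi)]$. By Proposition \ref{prop:Phi}(iv), this condition reads $H(\ln R_d)<0$, where $H$ is the strictly concave function $\Phi_+(\cdot,\lambda^*)$ at $\alpha=0$.

We evaluate the sign of $H$ at three points. First, $H(t_R)>0$, by Lemma \ref{lem:tangent} and $\lambda^*>b_+(0,R)$. Next, Proposition \ref{prop:asymp} gives $\lambda^*=\delta c_2/(\pi R^2)+O(\delta^2)$. Together with Lemma \ref{lem:large}, it therefore gives $H(\ln r_1)\ge0$ for small $\delta$. Finally, let $R_d=r_0$, and let $v_0=1$ and $v_m=0$ otherwise. Integrating along the vertical segments from $D_d$ to its two neighbours gives $\C(v)\ge4r_0$. Thus $\hat\lambda_+(0)\ge4/(\pi r_0)>c_2/(\pi R^2)$, and $H(\ln r_0)<0$ for small $\delta$.

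By concavity, $H$ has exactly one zero $\ln R_c$ between $\ln r_0$ and $t_R$. It is negative to the left of this zero and non-negative to the right.
\end{proof}

\begin{rmk}
In particular, enlarged disks never put the whole defect band in the gap when $\delta$ is small. A numerical example in \cite[Section 5.3.1]{AHY} reports such a band. Its stated parameters give $R_d=0.58$, for which neighbouring defect disks overlap, so it lies outside Theorem \ref{thm:gap}.
\end{rmk}

\section{Concluding remarks}\label{sec:concl}
We have classified the subwavelength defect bands created by a row of resized disks, with no restriction on the volume fraction or on the size of the perturbation. The thresholds are characterized by scalar equations, though not in closed form. As in \cite{AHY}, the contrast must be small in a way that depends on the range of radii.

For bubbles of other shapes, we have proved uniqueness, monotonicity and absolute continuity under Assumption \ref{ass:sym}, but the interval structure of Theorem \ref{thm:main} is proved only for disks. Remark \ref{rmk:sharp} shows that the symmetry in $x_2$ cannot be dropped from the uniqueness statement. We do not know whether bound modes can be excluded without the symmetry in $x_1$, or at frequencies with $\omega^2\ge\mu$.

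\appendix
\section{The radial problem}\label{app:radial}
Here we prove Lemma \ref{lem:radial}. We may assume $n\ge0$. A dot denotes $r\,\mathrm d/\mathrm dr$. Put $x=\sqrt\lambda\,r$ and $P=n^2-x^2$. In each phase the radial equation is $\ddot f=Pf$, and $f$ and $a\dot f$ are continuous across the interface. Inside the bubble,
$$\frac f{\dot f}=\zeta:=\frac{J_n(x)}{xJ_n'(x)},\qquad\dot\zeta=1-P\zeta^2,$$
where $J_n$ is the Bessel function. Let $U$ and $V$ solve $\ddot f=Pf$ with $(U,\dot U)=(1,0)$ and $(V,\dot V)=(0,1)$ at $r=r_2$. Their Wronskian is $U\dot V-V\dot U=1$. Just outside the interface $r=e^t$ we have $f=\delta\zeta\dot f$. Evaluating all functions at $r=e^t$, we obtain
$$Z_n=\frac{\delta\zeta\dot V-V}E,\qquad E=U-\delta\zeta\dot U.$$
Differentiation gives
\begin{equation}\label{eq:Zdot}
\p_tZ_n=-(1-\delta)\frac{1+\delta P\zeta^2}{E^2},\qquad\dot E=(1-\delta)\dot U-\delta P\zeta(U-\zeta\dot U).
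\end{equation}

\medskip
\noindent\textit{Proof of (i).} Here $x\le1/2$, so $P\ge3/4$. Hence $U\ge1$, $\dot U\le0$, $V\le0$ and $\dot V\ge1$ for $r\le r_2$. The product formula for $J_n$ gives
$$\frac1\zeta=n-\sum_k\frac{2x^2}{j_{n,k}^2-x^2},$$
where the $j_{n,k}>1$ are the positive zeros of $J_n$. This function is decreasing and its dot derivative is $P-\zeta^{-2}$, so $\zeta^{-2}\ge P$. As it equals $n$ at $x=0$, it stays positive. Thus $0<\zeta\le P^{-1/2}$ and $\dot\zeta\ge0$. It follows that $E>0$, $Z_n>0$ and $\p_tZ_n<0$.

From \eqref{eq:Zdot} we get $-\dot E\ge\delta P\zeta E$. Also, $(P\zeta^2)^{\displaystyle\cdot}\ge-2x^2\zeta^2$. Therefore
$$\p_t\ln(-\p_tZ_n)\ge2\delta\zeta(P-x^2\zeta)\ge2\delta\zeta\Big(\frac34-\frac1{2\sqrt3}\Big)>0,$$
so $Z_n$ is concave in $t$. Finally,
$$\frac1{Z_n}=\min_{f(r_2)=1}\int_0^{r_2}a\Big(|f'|^2+\Big(\frac{n^2}{r^2}-\lambda\Big)|f|^2\Big)r\dx r.$$
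This shows that $Z_n$ is non-decreasing in $\lambda$. Testing with $(r/r_2)^n$, times a cut-off function that vanishes on the bubble, gives $1/Z_n\le Cn$. \qed

\medskip
\noindent\textit{Proof of (ii).} Now $n=0$, $x^2=O(\delta)$ and $y=4\delta/x^2\ge16/M$. The power series of $J_0$ gives
$$\delta\zeta=-\tfrac12y\,(1+O(x^2)),\qquad\delta P\zeta^2=-y\,(1+O(x^2)),\qquad(\delta P\zeta^2)^{\displaystyle\cdot}=2y\,(1+O(x^2)).$$
Uniformly for $r\in\RR$, we have $U=1+O(\lambda)$, $\dot U=O(\lambda)$, $V=t-T+O(\lambda)$ and $\dot V=1+O(\lambda)$. Hence $\zeta\dot U$ and $P\zeta$ are bounded, $E=1+O(\delta)$ and $\dot E=O(\delta)$. Substituting into the formulas for $Z_0$ and $\p_tZ_0$, and differentiating once more, gives \eqref{eq:Z0}. With the normalization $r_2f'(r_2)=1$, Green's identity gives $\p_\lambda Z_0=\int_0^{r_2}af^2r\dx r>0$. \qed

\section{An inequality between two capacities}\label{app:cap}
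Here we prove Lemma \ref{lem:cap}. The minimizer for $c_2$ is unique, hence even in $x_1$. Being antiperiodic, it vanishes on all of $\p Y^2$. So $c_2$ is the capacity of the ring $Y^2\setminus\overline D$.

Carleman's inequality \cite{carleman} states that a plane ring whose boundary curves enclose areas $A_1<A_2$ has capacity at least $4\pi/\ln(A_2/A_1)$. With $l=c_2/4$, it gives $\pi R^2\le e^{-\pi/l}\le l/(e\pi)$. Hence
\begin{equation}\label{eq:carleman}
16R^4\le\frac{16\,l^2}{e^2\pi^4}<\frac{l^2}{44}.
\end{equation}

The quadrant $(0,1/2)^2\setminus\overline D$ maps conformally onto the rectangle $0<\xi<l$, $0<\eta<1$, with the circular arc going to $\eta=0$ and the two outer sides to $\eta=1$. By symmetry in the diagonal, the corner $(1/2,1/2)$ goes to the midpoint of the top edge. We may assume that the side $x_2=1/2$ corresponds to $\xi<l/2$. Define
$$h=\eta\quad\text{for }\xi\le l/2,\qquad h=\eta\,\frac{\cosh\big(\sqrt3(l-\xi)\big)}{\cosh(\sqrt3\,l/2)}\quad\text{for }\xi\ge l/2.$$
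Pulled back and reflected evenly in both axes, $1-h$ is admissible for $c_1$. By conformal invariance of the energy,
$$\frac{c_1}4\le\frac l2+\frac{\tanh(\sqrt3\,l/2)}{\sqrt3}\le\frac l2(1+\tau),\qquad\tau:=\Big(1+\frac{l^2}2\Big)^{-1/2}.$$
The second inequality is $\coth^2z\ge z^{-2}+2/3$, which follows from
$$\frac1{z^2}-\frac1{\sinh^2z}=\sum_{k\ge1}\frac{2(k^2\pi^2-z^2)}{(k^2\pi^2+z^2)^2}\le\frac13.$$
Thus $\theta\ge2/(1+\tau)>1$, and
$$\theta(\theta-1)\ge\frac{2(1-\tau)}{(1+\tau)^2}=\frac{l^2\tau^2}{(1+\tau)^3}.$$
If $\tau\le1/5$, the middle expression is at least $10/9>16R^4$. If $\tau>1/5$, the last expression is at least $l^2/43.2$, because $\tau^2/(1+\tau)^3$ increases on $(0,1)$. By \eqref{eq:carleman}, this exceeds $16R^4$. \qed

\end{document}
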